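# Einstein spaces with a null Killing or null homothetic vector: solution of the two remaining cases.

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Chudecki's classification of complex Einstein spacetimes with a null Killing or null homothetic vector leaves two families unsolved. We give the general local solution of both. The metrics of type $[\mathrm N]^e\otimes[\mathrm{III}]^n$ with a null homothety are obtained as convergent series whose coefficients are quadratures of two arbitrary functions of two variables. We find a complete normal form for them and prove that they have at most three independent homothetic vectors. We also prove that none is rational along the null strings, and that the reduction by a Killing vector is not Darboux integrable. The metrics of type $[\mathrm{II}]^e\otimes[\mathrm{II}]^e$ with a null Killing vector and arbitrary $\Lambda$ are given by an integral formula with an explicit kernel. Smooth neutral and Lorentzian versions are included.

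**PACS numbers:** 04.20.Cv, 04.20.Jb, 04.20.Gz

## 1. Introduction

In hyperheavenly spaces, introduced by Plebański and Robinson [1], the Einstein equations reduce to one scalar equation. Chudecki [2] showed that a null Killing or null homothetic vector forces an Einstein space into this class. He listed the possible Petrov types and integrated the field equations in all but two cases:

- type $[\mathrm N]^e\otimes[\mathrm{III}]^n$ with a null homothety, where a nonlinear equation in three variables remained and no solution of the required type was found;
- type $[\mathrm{II}]^e\otimes[\mathrm{II}]^e$ with a null Killing vector and $\Lambda\neq0$, where a linear equation remained.

The superscripts $e$ and $n$ denote expanding and nonexpanding congruences of null strings.

The later work on null homotheties that we know concerns half-flat metrics [3]; see also [4, 5]. Kryński [6] related second-order ODEs with vanishing Jacobi curvature to Veronese webs and to connections with skew-symmetric Ricci tensor. These ODEs are the case $\gamma=0$ below, which is half-flat. A different metric, of type $[\mathrm N]\otimes[\mathrm N]$, is attached to any second-order ODE by the Fefferman construction [7]. The Lorentzian type [II] spaces with a null Killing vector and $\Lambda=0$ are classical [8, 9], and a particular type [II] solution with a null Killing vector appears in [10].

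Our aim is to finish the classification. In the homothetic case, the mere existence of analytic solutions follows from the Cauchy–Kovalevskaya theorem. We prove more. All solutions are obtained by quadratures, the free data may be only smooth, and we determine exactly which data give the same geometry. The general solutions are convergent series, not finite expressions. Theorem 3.4 gives two obstructions to finite expressions.

Section 2 translates the homothetic problem into a problem on second-order ODEs, and section 3 solves it. Section 4 treats the isometric case, and section 5 the real slices. All considerations are local, and everything is holomorphic until section 5.

## 2. Null homothetic vectors and second-order ODEs.

### 2.1 The reduced equation.

We use the following result of [2, Theorem 2.2 and sections 2.3, 4.1], with the constant $\tau$ of that paper set to 1. Products of 1-forms are symmetric.

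An Einstein metric with a null proper homothety $K$ is Ricci-flat. If neither half of its Weyl tensor vanishes, then up to orientation it has the local form

$$ds^2=2\phi^{-2}\left\{d\eta\,dw-d\phi\,dt-\phi F_{xx}(dt-x\,dw)^2+2\phi F\,dw^2\right\},\qquad x=\eta/\phi,$$

where $F=F(w,t,x)$ satisfies

$$F_x^2-2FF_{xx}+F_{xw}+xF_{xt}-2F_t=\gamma(w,t).\tag{2.1}$$

Conversely, every solution of (2.1) gives a Ricci-flat metric with a null homothety. Its type is $[\mathrm N]^e\otimes[\mathrm{III}]^n$ exactly where $\gamma_tF_{xxx}\neq0$, and we then call the metric *generic*. The two totally null planes through $K$ are the repeated principal planes of the two halves of the Weyl tensor.

Put

$$r=1/\phi,\qquad Q=-2F,\qquad G=Q_{xxx},\qquad \vartheta=dt-x\,dw,\qquad \pi=dx-Q\,dw.$$

Then

$$ds^2=2r\,\pi\,dw+2\vartheta\,dr+rQ_{xx}\vartheta^2,\qquad K=r\partial_r.\tag{2.2}$$

The forms $\vartheta$ and $\pi$ are the contact forms of the ODE

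$$\frac{d^2t}{dw^2}=Q\Big(w,t,\frac{dt}{dw}\Big),\tag{2.3}$$

whose total derivative is $D=\partial_w+x\partial_t+Q\partial_x$. The left side of (2.1) equals

$$\Phi:=Q_t+\tfrac14Q_x^2-\tfrac12DQ_x.\tag{2.4}$$

This is the Jacobi curvature of (2.3). Indeed, the substitution $\delta t=\psi\exp\frac12\int Q_x\,dw$ turns the linearization of (2.3) into $\psi''=\Phi\psi$.

The field equation is therefore $\Phi_x=0$, and $\gamma=\Phi$. From $[\partial_x,D]=\partial_t+Q_x\partial_x$ we get

$$2\Phi_x=Q_{xt}-DQ_{xx},\qquad -2\Phi_{xx}=G_w+xG_t+(QG)_x.\tag{2.5}$$

### 2.2 Homotheties.

**Lemma 2.1**

Let $\tilde w=X(w)$, $\tilde t=T(w,t)$ carry (2.3) into the ODE with right side $\tilde Q$, and let $c\neq0$ be a constant. Then the map

$$\tilde w=X,\qquad \tilde t=T,\qquad \tilde x=\frac{T_w+xT_t}{X'},\qquad \tilde r=\frac{cr}{T_t}\tag{2.6}$$

satisfies $d\tilde s^2=c\,ds^2$. Every local homothety between generic metrics (2.2) has this form. Moreover,

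$$\tilde Q_{\tilde x}=\frac1{X'}\Big(Q_x+\frac{2DT_t}{T_t}-\frac{X''}{X'}\Big),\qquad \tilde G=\frac{X'}{T_t^2}G,\qquad \gamma=X'^2\tilde\gamma-\tfrac12\{X,w\},\tag{2.7}$$

where $\{X,w\}$ is the Schwarzian derivative.

**Proof**

The chain rule gives

$$X'^2\tilde Q=T_tQ+T_{ww}+2xT_{wt}+x^2T_{tt}-X''\tilde x.$$

Differentiating in $x$ yields the first two formulas of (2.7). The third is the usual transformation law of the potential in $\psi''=\gamma\psi$. We also have

$$\tilde\vartheta=T_t\vartheta,\qquad X'\tilde\pi=T_t\pi+(DT_t)\vartheta,\qquad T_t^2\tilde Q_{\tilde x\tilde x}=T_tQ_{xx}+2T_{tt},$$

and $dT_t=(DT_t)\,dw+T_{tt}\vartheta$. Substitution into (2.2) gives $d\tilde s^2=c\,ds^2$.

Conversely, consider a homothety with factor $c$ between generic metrics. The two halves of the Weyl tensor have different types, so the map preserves each of the plane fields $dw=dt=0$ and $\vartheta=\pi=0$. Hence $\tilde K$ pulls back to $hK$ for some function $h$.

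Both $K$ and $hK$ have homothetic factor 1, so $(h-1)K$ is a Killing vector. This means $(h-1)\,ds^2+2\,dh\,K^\flat=0$. The second term has rank at most two, so $h=1$.

The map therefore descends to the space $(w,t,x)$ and preserves both Pfaffian systems. So it is the prolongation of a point transformation between the two ODEs.

Write $\tilde\vartheta=\lambda\vartheta$. Then $\lambda=\tilde t_t-\tilde x\tilde w_t$. Since $K^\flat=r\vartheta$, we have $\tilde r=cr/\lambda$. In the coframe $(dw,\vartheta,\pi,dr)$, the coefficient of $\pi\vartheta$ in $d\tilde s^2$ is

$$2\tilde r(\tilde x_x\tilde w_t-\lambda_x)=4\tilde r\,\tilde x_x\tilde w_t.$$

It must vanish, and $\tilde x_x\neq0$. Thus $\tilde w_t=0$. $\blacksquare$

## 3. Spaces of the type $[\mathrm N]^e\otimes[\mathrm{III}]^n$.

### 3.1 The general solution.

The main step is to use a family of solutions of (2.3) as the lines $t=\mathrm{const}$. The field equation then becomes triangular in powers of $x$.

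**Theorem 3.1**

Let $N(w,t)$, with $N(0,0)=1$, and $G_0(t,x)$ be arbitrary holomorphic germs at the origin. Put

$$c_n(t)=\frac1{n!}N(0,t)^{n-2}\,\partial_x^{n-3}G_0(t,0).$$

Define $q_3=c_3$ and, for $n\geq3$,

$$q_{n+1}=c_{n+1}-\frac1{n+1}\int_0^w\Bigg\{(n-2)\Big(N\partial_tq_n-\frac{n-3}2N_tq_n\Big)+N\sum_{\substack{i+j=n+2\\ i,j\geq3}}j\Big(j-1-\frac i2\Big)q_iq_j\Bigg\}dw.\tag{3.1}$$

Then the series

$$Q=\frac{N_w}{N}x+\frac{N_t}{2N}x^2+\sum_{n\geq3}\frac{q_n}{N^{n-2}}\,x^n\tag{3.2}$$

converges near the origin, and $F=-Q/2$ solves (2.1), with

$$\gamma=N^{1/2}\big(N^{-1/2}\big)_{ww},\qquad G|_{w=0}=G_0.\tag{3.3}$$

Every germ of a solution of (2.1) is brought to this form by a transformation (2.6).

**Proof**

*Choice of coordinates.* Take any solution, and translate $w$ so that the base point is $(0,t_0,x_0)$. Use as the new $t$ the label $s$ of the solution of (2.3) with initial values $(t_0+s,x_0)$ at $w=0$. The base point becomes the origin, and $Q(w,t,0)=0$.

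Write $Q=Q_1x+Q_2x^2+\dots$. By (2.5), the condition $\Phi_x|_{x=0}=0$ reads $\partial_tQ_1=2\partial_wQ_2$. Hence $Q_1dw+2Q_2dt=d\log N$ for a unique $N$ with $N(0,0)=1$. So $Q=Q[G]$, where

$$Q[G]:=\frac{N_w}Nx+\frac{N_t}{2N}x^2+\frac12\int_0^x(x-\xi)^2G(w,t,\xi)\,d\xi.$$

Conversely, by (2.5), $Q[G]$ solves the field equation if and only if

$$G_w+xG_t+(Q[G]\,G)_x=0.\tag{3.4}$$

Evaluating (2.4) at $x=0$ gives the formula for $\gamma$.

*Existence and uniqueness.* We solve (3.4) with $G|_{w=0}=G_0$ by iteration along characteristics, as is usual for Vlasov equations.

Choose $a\leq1$ so that the data are defined, with $N\neq0$, near the set $|w|,|t|,|x|\leq a$. Let $\|\cdot\|_m$ be the sum of the suprema of the $(t,x)$-derivatives of order at most $m$. Suppose that the domain contains, with each point, the segment joining it to $x=0$. Then

$$\|Q[G]\|_m+\|Q[G]_x\|_m\leq C_m(1+\|G\|_m),\tag{3.5}$$

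where $C_m$ depends only on $N$ and $m$. Put

$$R=2\|G_0\|_1+1,\qquad M=1+C_1(1+R),$$

$$\mathcal D=\{\,|w|<\delta,\ \max(|t|,|x|)<a-M|w|\,\}.$$

From now on, norms are taken over the slices $|w|=\rho$ of $\mathcal D$.

Start with $G^0=G_0$, put $Q^k=Q[G^k]$, and solve the linear problems

$$G^{k+1}_w+xG^{k+1}_t+(Q^kG^{k+1})_x=0,\qquad G^{k+1}|_{w=0}=G_0.\tag{3.6}$$

Suppose $\|G^k\|_1\leq R$. The characteristics $\dot t=x$, $\dot x=Q^k$ then have speed at most $M$. Followed back along the segment from $w$ to $0$, they stay in $\mathcal D$. Thus $G^{k+1}$ is defined on all of $\mathcal D$.

Along a characteristic, $G^{k+1}$ and its first $(t,x)$-derivatives satisfy a linear homogeneous system with coefficients bounded by a fixed multiple of $M$. So $\|G^{k+1}\|_1\leq R$ for a small $\delta$ independent of $k$.

The differences $\Delta^k=G^{k+1}-G^k$ vanish at $w=0$ and satisfy

$$\Delta^k_w+x\Delta^k_t+(Q^k\Delta^k)_x=-\big((Q^k-Q^{k-1})G^k\big)_x.$$

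The right side is bounded by a constant times $\|\Delta^{k-1}\|_0$. Hence

$$\|\Delta^k\|_0(\rho)\leq C\int_0^\rho\|\Delta^{k-1}\|_0\,d\rho'.$$

It follows that $\|\Delta^k\|_0=O\big((C\delta)^k/k!\big)$. So $G^k$ converges uniformly to a holomorphic solution of (3.4). The same inequality, applied to the difference of two solutions, proves uniqueness.

*The coefficients.* We have

$$-2\Phi=Q_{xw}+xQ_{xt}-2Q_t+QQ_{xx}-\tfrac12Q_x^2.\tag{3.7}$$

Insert $Q=\sum Q_nx^n$. For $n\geq2$, the coefficient of $x^n$ gives

$$(n+1)\big[\partial_wQ_{n+1}+(n-1)Q_1Q_{n+1}\big]+(n-2)\big[\partial_tQ_n+(n-1)Q_2Q_n\big]+\sum_{\substack{i+j=n+2\\ i,j\geq3}}j\Big(j-1-\frac i2\Big)Q_iQ_j=0.$$

With $Q_n=N^{2-n}q_n$, this becomes $\partial_wq_3=0$ together with (3.1). Thus (3.2) is the Taylor series in $x$ of the solution just constructed. $\blacksquare$

If $N$ and $G_0$ are polynomials, so are all the $q_n$. For example, $N=1+w^2t$ and $G_0=6$ give

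$$Q=\frac{2wt}{N}x+\frac{w^2}{2N}x^2+\frac{x^3}{N}-\frac{3w+w^3t}{10N^3}x^5-\frac{w^4}{40N^4}x^6+\dots,\qquad \gamma=\frac{t(2w^2t-1)}{N^2}.$$

At the origin $G=6$ and $\gamma_t=-1$. This metric is therefore of type $[\mathrm N]^e\otimes[\mathrm{III}]^n$.

### 3.2 The normal form.

**Theorem 3.2**

Every germ of a generic metric is homothetic to the germ at $w=t=x=0$, $r=1$ of a metric from Theorem 3.1 with $G_0(0,0)=1$ and

$$N^{-1/2}=\big(1+t\,a_0(t)\big)\big(1+\tfrac12tw^2\big)+t\,a_1(t)\big(w+\tfrac16tw^3\big)+tw^4a_2(w,t).\tag{3.8}$$

Every choice of $a_0,a_1,a_2$, and of $G_0$ with $G_0(0,0)=1$, gives a generic metric. Two choices give homothetic germs, with base points corresponding, if and only if they are related by

$$(w,t,x)\mapsto(\epsilon w,\epsilon^{-2}t,\epsilon^{-3}x),\qquad\epsilon^5=1.$$

**Proof**

Put $\psi=N^{-1/2}$, so that $\psi_{ww}=\gamma\psi$ and $Q_1=-2\psi_w/\psi$. The stated form is equivalent to the following conditions:

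(i) $Q(w,t,0)=0$;

(ii) $\gamma(w,0)=0$, $\gamma(0,t)=t$ and $\gamma_w(0,t)=0$;

(iii) $Q_x=0$ and $G=1$ at the origin.

Indeed, these conditions say that $\psi(w,0)=1$, and that $\psi_{ww}=t\psi$ and $\psi_{www}=t\psi_w$ at $w=0$. They imply $\gamma_tG=1$ at the origin, so the metric is generic. By Lemma 2.1, it remains to find all transformations (2.6) that achieve (i)–(iii).

Let $\ell$ be the solution of (2.3) through the base point. By (2.7), the requirement $\gamma|_\ell=0$ prescribes $\{X,w\}$. This fixes the coordinate $w$, vanishing at the base point, up to

$$\tilde w=\frac{\alpha w}{1+\beta w},\qquad\alpha\neq0.\tag{3.9}$$

Fix one such $w$. Since $\gamma_t\neq0$, the equation $D\gamma=\gamma_w+x\gamma_t=0$ defines a curve of initial values at $w=0$. This curve contains the base point, because $\gamma|_\ell=0$.

Conditions (i) and (ii) say that the lines $t=\mathrm{const}$ are the solutions issuing from this curve, labelled by the initial value of $\gamma$. So for each choice of $w$ there is exactly one such coordinate $t$.

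Let $\tilde t=T(w,t)$ be the coordinate belonging to (3.9). Then $T(w,0)=0$ and $\gamma=X'^2\tilde\gamma$. By (ii), both $\gamma_t$ and $\tilde\gamma_{\tilde t}$ equal $1+O(w^2)$ on $\ell$. Therefore

$$T_t(w,0)=\alpha^{-2}\big(1+4\beta w+O(w^2)\big).$$

At the origin, (2.7) now gives

$$\tilde Q_{\tilde x}=\alpha^{-1}(Q_x+10\beta),\qquad \tilde G=\alpha^5G.$$

Thus (iii) determines $\beta$, and it determines $\alpha$ up to a fifth root of unity. When $\beta=0$, we have $T=\alpha^{-2}t$. Finally, the constant $c$ in (2.6) moves the base point to $r=1$. $\blacksquare$

### 3.3 Further symmetries.

Every homothetic vector is a constant multiple of $K$ plus a Killing vector.

**Theorem 3.3**

A generic metric has at most two independent Killing vectors. Hence it has at most three independent homothetic vectors, and this bound is attained. The following statements hold near a generic point.

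(a) The metrics with a Killing vector are those given by $\gamma=t$ and

$$x=\frac{u^2-4t}{2u_t},\qquad Q=x\,\partial_tx|_E,\tag{3.10}$$

where $u(t,E)$ is a solution with $u_tu_E\neq0$ of

$$u_{tE}=\Big(\frac1{u-E}+\frac{2u}{u^2-4t}\Big)u_tu_E.\tag{3.11}$$

(b) The metrics with two Killing vectors are those given by $Q=f(x)/t$, where

$$ff'''=xf''-f',\qquad f'''\neq0,\qquad \kappa:=\tfrac14f'^2-\tfrac12ff''+\tfrac12xf'-f\neq0.\tag{3.12}$$

Here $\kappa$ is constant and $\gamma=\kappa/t^2$.

**Proof**

Take $\gamma$ as the coordinate $t$. By Lemma 2.1, Killing vectors correspond to those symmetries of (2.3) that have the form

$$\xi(w)\partial_w+\big(\tfrac12\xi'''-2\xi't\big)\partial_t.$$

So the Killing algebra embeds in the vector fields on a line.

By Lie's theorem [11], near a generic point a nonzero finite-dimensional algebra of such fields is spanned, in a suitable coordinate, by the first one, two or three of $\partial_w$, $w\partial_w$, $w^2\partial_w$. Pass to this coordinate, centred at the point, and again take $t=\gamma$.

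Invariance of (2.3) under $w^2\partial_w-4wt\partial_t$ gives $4tQ_x=10x$ at $w=0$. This forces $G=0$ there, so three Killing vectors are impossible.

For (b), the symmetries are $\partial_w$ and $w\partial_w-2t\partial_t$. After replacing $t$ by $t^{-1/2}$, they become $\partial_w$ and $w\partial_w+t\partial_t$. The invariant equations are $Q=f(x)/t$. For these, $\Phi=\kappa/t^2$ and $2\kappa'=xf''-f'-ff'''$. This proves (b). Generic initial values satisfy the inequalities in (3.12), so the bound is attained.

For (a), we have $Q=Q(t,x)$ and $\Phi=t$. Put

$$u=Q_x-2Q/x,\qquad E=xQ_{xx}-Q_x.$$

For any $Q(t,x)$, direct differentiation gives

$$Du=\tfrac12u^2-2\Phi,\qquad xu_x=E-u,\qquad DE=-2x\Phi_x,\qquad E_x=xG.\tag{3.13}$$

Where $x\neq0$, we may use $(t,E)$ as coordinates, and then $D=x\partial_t$. The first two identities become

$$2xu_t=u^2-4t,\qquad xu_E=(E-u)x_E.\tag{3.14}$$

They show that neither $u^2-4t$ nor $u-E$ vanishes on an open set. Eliminating $x$ gives (3.11).

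Conversely, let $u$ solve (3.11), and define $x$ and $Q$ by (3.10). Then (3.14) holds, so $x_E\neq0$. Differentiating the second equation of (3.14) gives $\partial_t\log x_E=(x_t+u)/x$. Therefore

$$Q_x=x_t+x\,\partial_t\log x_E=2Q/x+u.$$

Comparing (3.14) with (3.13), we get $\Phi=t$ and $xQ_{xx}-Q_x=E$. Hence $xG=E_x\neq0$. $\blacksquare$

### 3.4 Obstructions to a closed form.

A hyperbolic equation in two variables is *Darboux integrable* if it has nontrivial integrals of finite order in both characteristic directions. This property underlies the classical closed-form general solutions, such as that of the Liouville equation.

**Theorem 3.4**

(a) If a solution of (2.1) is rational in $x$, then $F_{xxx}=0$. In particular, the series (3.2) of a generic metric never terminates.

(b) Equation (3.11) is not Darboux integrable.

**Proof**

(a) Work near a generic $(w,t)$. Suppose that $Q$ has a pole of order $m\geq1$ in $x$. The last two terms of (3.7) have a pole of order $2m+2$, with coefficient $m(m+2)/2$ times the square of the leading coefficient. The other terms have poles of order at most $m+2$. This is impossible, so $Q$ is a polynomial in $x$.

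If its degree is $n\geq3$, the last two terms have degree $2n-2$, since $n(n-2)/2\neq0$. The other terms have degree at most $n$. This is again impossible.

(b) If an equation is Darboux integrable, both sequences of Laplace invariants of its linearization reach zero [12, 13]. We show that one sequence does not.

Write (3.11) as $u_{tE}=\mathcal A\,u_tu_E$, and let $D_t$ and $D_E$ be the total derivatives. The invariants are

$$h_{-1}=-\mathcal A_tu_E,\qquad h_0=-\mathcal A_Eu_t=-\frac{u_t}{(u-E)^2},\qquad h_{n+1}=2h_n-h_{n-1}-D_tD_E\log h_n.$$

We compute

$$D_E\log h_0=\Big(\frac{2u}{u^2-4t}-\frac1{u-E}\Big)u_E+\frac2{u-E},$$

$$D_tD_E\log h_0=\frac{2u_tu_E}{u^2-4t}-h_{-1}+2h_0.$$

Thus $h_1=-2u_tu_E/(u^2-4t)$.

Give $u$ and all its derivatives degree 1, and give $t$ and $E$ degree 0. Expand rational functions in decreasing degree. The total derivatives do not raise the degree. On leading terms they act as the total derivatives of $u_{tE}=3u_tu_E/u$.

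For that equation, $g=u_tu_E/u^2$ satisfies $D_tD_E\log g=8g$. Now $h_0$ has degree $-1$, and $h_1=-2g+\dots$, where the dots denote terms of negative degree. By induction, $h_n=-b_ng+\dots$, with

$$b_0=0,\qquad b_1=2,\qquad b_{n+1}=2b_n-b_{n-1}+8.$$

Hence $b_n=2n(2n-1)\neq0$ for all $n\geq1$. $\blacksquare$

## 4. Spaces of the type $[\mathrm{II}]^e\otimes[\mathrm{II}]^e$ with arbitrary $\Lambda$.

### 4.1 The equation for the metric function.

By [2, sections 5.1 and 5.2], the Einstein metrics of types $[\mathrm{II}]\otimes[\mathrm{II}]$ and $[\mathrm D]\otimes[\mathrm D]$ with a null Killing vector $\partial_\eta$ are

$$ds^2=2\phi^{-2}\left\{d\eta\,dw-d\phi\,dt+V\,dt^2+H\,dw^2\right\},\qquad V=\mu\phi^3+\frac\Lambda6.\tag{4.1}$$

Here $\mu\neq0$ is constant, $H=2W_\phi-\phi W_{\phi\phi}$, and $W(\phi,t,w)$ solves

$$\mathcal E(W):=VW_{\phi\phi}-3\mu\phi^2W_\phi+3\mu\phi W+W_{t\phi}=0.\tag{4.2}$$

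The type is $[\mathrm D]\otimes[\mathrm D]$ exactly when $H$ depends on $w$ alone. Define the operators

$$\mathcal MH=\phi^2\big(\phi^{-2}VH_\phi\big)_\phi,\qquad \mathcal NH=H_\phi-H/\phi.$$

**Lemma 4.1**

A function $H$ comes from a solution of (4.2) if and only if

$$\mathcal MH+\mathcal NH_t=0.\tag{4.3}$$

**Proof**

For any $W$, the function $H=2W_\phi-\phi W_{\phi\phi}$ satisfies

$$\mathcal MH+\mathcal NH_t=-\phi^2\big(\mathcal E(W)/\phi\big)_{\phi\phi}.$$

It suffices to check this for $W=\phi^ka(t)$. Both sides are then

$$-k(k-3)\Big[(k-1)^2\mu\phi^ka+(k-1)(k-4)\tfrac\Lambda6\phi^{k-3}a+(k-2)\phi^{k-2}a'\Big].$$

So (4.2) implies (4.3).

Conversely, let $H$ solve (4.3), and take any $W$ that produces it. Then $\mathcal E(W)=e_1\phi+e_2\phi^2$, with $e_1,e_2$ functions of $(t,w)$. Adding $k_1(t,w)\phi^3+k_2(t,w)$ to $W$ leaves $H$ unchanged. It adds $(\Lambda k_1+3\mu k_2)\phi+3(\partial_tk_1)\phi^2$ to $\mathcal E(W)$. Since $\mu\neq0$, we can choose $k_1$ and $k_2$ so that $\mathcal E(W)=0$. $\blacksquare$

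Fix a point with $\phi_0V(\phi_0)\neq0$, and translate $t$ so that $t=0$ there. Put

$$\tilde t=\int_{\phi_0}^\phi\frac{d\phi}V-t.$$

In the coordinates $(t,\tilde t)$, the function $\phi$ depends only on $t+\tilde t$. The metric and equation (4.3) become

$$ds^2=2\phi^{-2}\left\{d\eta\,dw-V\,dt\,d\tilde t+H\,dw^2\right\},\qquad H_{t\tilde t}=\frac V\phi\,(H_t+H_{\tilde t}).\tag{4.4}$$

Both are symmetric in $t$ and $\tilde t$.

### 4.2 The general solution.

We use an integral operator of Bergman–Vekua type [14]. For this equation, all Taylor coefficients of the kernel can be chosen to be polynomials in $\phi$.

Define a linear map $\mathcal S$ by

$$\mathcal S\phi^k=-\frac{k^2}{k+1}\,\mu\,\phi^{k+2}-\frac{k(k-3)}{k-2}\,\frac\Lambda6\,\phi^{k-1},\qquad k\geq0,\ k\neq2.\tag{4.5}$$

A term $\phi^2$ could arise only from $k=0$ or $k=3$, and its coefficient vanishes in both cases. So $\mathcal S$ preserves the polynomials without a quadratic term. Put

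$$\mathcal R(\phi,\sigma)=\sum_{n\geq0}\frac{\sigma^n}{n!}\,\mathcal S^n\phi=\phi-\Big(\frac\mu2\phi^3+\frac\Lambda3\Big)\sigma+\frac9{16}\mu^2\phi^5\sigma^2+\dots\tag{4.6}$$

For a function $A(t,w)$, put

$$\mathcal I[A](\phi,t,w)=\phi A(t,w)+\int_0^t\mathcal R_\sigma(\phi,t-s)\,A(s,w)\,ds.$$

**Theorem 4.2**

For every $\rho\geq1$, the series (4.6) converges when $|\phi|\leq\rho$ and $|\sigma|\,(2|\mu|\rho^2+\frac23|\Lambda|)<1$. Near the chosen point, the general solution of (4.3) is

$$H=\mathcal I[A](\phi,t,w)+\mathcal I[B](\phi,\tilde t,w),\tag{4.7}$$

where $A$ and $B$ are arbitrary functions of two variables. They are uniquely determined by $H$ under the condition $B(0,w)=0$.

**Proof**

Use the norm $\|\sum p_k\phi^k\|=\sum|p_k|\rho^k$. By (4.5),

$$\|\mathcal Sp\|\leq(\deg p)\big(|\mu|\rho^2+\tfrac13|\Lambda|\big)\|p\|.$$

Since $\deg\mathcal S^n\phi\leq2n+1$, we get

$$\|\mathcal S^n\phi\|\leq\rho\,n!\,\big(2|\mu|\rho^2+\tfrac23|\Lambda|\big)^n.$$

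This proves convergence.

We have $\mathcal M\phi^k=k^2\mu\phi^{k+1}+k(k-3)\frac\Lambda6\phi^{k-2}$, so $\mathcal N\mathcal S=-\mathcal M$. Also $\mathcal N\phi=0$. Hence

$$\mathcal M\mathcal R+\mathcal N\mathcal R_\sigma=0,\qquad \mathcal N\mathcal R|_{\sigma=0}=0.$$

It follows that $\int_0^t\mathcal R(\phi,t-s)A(s,w)\,ds$ solves (4.3). So does its $t$-derivative, which is $\mathcal I[A]$. By the symmetry of (4.4), the second term in (4.7) is a solution too.

Now let $H$ be any solution, and impose $B(0,w)=0$. On $\tilde t=0$, formula (4.7) is a Volterra equation of the second kind for $A$, because $\phi\neq0$. It has a unique solution.

On $t=0$, formula (4.7) is then a Volterra equation for $B$. Its unique solution vanishes at $\tilde t=0$, as required.

The two sides of (4.7) now solve (4.4) and agree on both characteristics. They coincide by uniqueness for the linear Goursat problem. $\blacksquare$

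For $\Lambda=0$, the kernel is $\mathcal R=\phi\,{}_2F_1(\frac12,\frac12;1;-2\mu\phi^2\sigma)$, and (4.4) is the Euler–Poisson–Darboux equation found in [2].

## 5. Real slices.

### 5.1 Real slices with neutral signature $(++--)$.

With real coordinates and real functions, (2.2) and (4.1) are Einstein metrics of neutral signature. A smooth metric of this signature need not be analytic, so the series (3.2) does not describe all of them.

**Theorem 5.1**

Let $N$, with $N(0,0)=1$, and $G_0$ be arbitrary real smooth germs. There is a unique smooth germ $G$ that solves (3.4) with $G|_{w=0}=G_0$. It is the limit of the iteration (3.6), and every smooth solution of (2.1) is equivalent under (2.6) to some $F=-Q[G]/2$.

Theorems 3.2, 3.3 and 4.2 hold for these real smooth metrics. In Theorem 3.2, only $\epsilon=1$ occurs, so the normal form is unique.

**Proof**

The choice of coordinates, the $C^1$ bound, the uniform convergence and the uniqueness in the proof of Theorem 3.1 did not use analyticity. We need only bound the higher derivatives.

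Let $m\geq2$, and suppose that $\|G^k\|_{m-1}$ is bounded uniformly in $k$. Differentiate (3.6) $m$ times in $(t,x)$. Apart from the transport term, each term is a derivative of $x$, $Q^k$ or $Q^k_x$ multiplied by a derivative of $G^{k+1}$.

The two orders are each at most $m$, and their sum is at most $m+1$. So at most one factor has order $m$. By (3.5), the norms $y_k=\|G^k\|_m$ satisfy

$$y_{k+1}(\rho)\leq C+C\int_0^\rho(y_k+y_{k+1})\,d\rho'.$$

Take $C\geq y_0$. Gronwall's inequality, applied to $\max_{j\leq k}y_j$, gives $y_k\leq Ce^{2C\rho}$.

By induction on $m$, all $(t,x)$-derivatives of $G^k$ are uniformly bounded. Hence they converge locally uniformly. The limit solves (3.4), and this equation then gives smoothness in $w$.

The proofs of Lemma 2.1 and of Theorems 3.2, 3.3 and 4.2 apply to real smooth functions. In Theorem 3.3, one uses $|t|^{-1/2}$ in place of $t^{-1/2}$. $\blacksquare$

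### 5.2 Real slices with Lorentzian signature $(+++-)$.

Let $\mu\neq0$ and $\Lambda$ be real, and choose a real $\phi_0\neq0$ with $V(\phi_0)<0$. This is possible for every $\Lambda$. In (4.4), take $\eta$ and $w$ real, and put $\tilde t=\bar t$. Then $\phi$ is a real function of $\operatorname{Re}t$. We obtain the Lorentzian Einstein metrics

$$ds^2=2\phi^{-2}\left\{d\eta\,dw+|V|\,dt\,d\bar t+H\,dw^2\right\},\qquad H=\operatorname{Re}\,\mathcal I[A],\tag{5.1}$$

where $A(t,w)$ is an arbitrary function holomorphic in $t$ and smooth in $w$.

Indeed, $\mathcal R$ has real coefficients, so this $H$ is of the form (4.7). Conversely, complexify a real analytic solution, apply Theorem 4.2 and take real parts. This shows that (5.1) contains every real analytic solution $H$ on the slice.

The metrics (5.1) are waves of Garfinkle–Vachaspati type [15] on a type [D] background. They are of type [II] at generic points unless $H=H(w)$. They provide the slices with $\Lambda\neq0$ sought in [2], and they extend those of [8]. What we add here is the formula for the general profile $H$; we claim no priority for the form of the metric.

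## 6. Concluding remarks.

The results for the two families are summarized below.

| Type | Null vector | General local solution | Further results |
|---|---|---|---|
| $[\mathrm N]^e\otimes[\mathrm{III}]^n$, $\Lambda=0$ | homothetic | (2.2) with (3.1), (3.2) | normal form (3.8); at most three homothetic vectors; smooth neutral solutions |
| $[\mathrm{II}]^e\otimes[\mathrm{II}]^e$, any $\Lambda$ | isometric | (4.1) with (4.6), (4.7) | smooth neutral solutions; Lorentzian slices (5.1) |

Together with the cases integrated in [2], this expresses every family in that classification through freely chosen functions, with no field equation left to solve.

Two questions remain open. We have no metric of type $[\mathrm N]^e\otimes[\mathrm{III}]^n$ with a null homothety in finite terms. Theorem 3.4 excludes rational dependence on $x$ and the method of Darboux for (3.11), but it does not exclude isolated algebraic or special-function solutions. Equation (3.12) is the simplest place to look for one. It would also be of interest to know whether the kernel (4.6) can be summed when $\Lambda\neq0$.
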